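# Re-examining Randomization Validity in Spatial Linear Mixed Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized field trials are routinely analyzed with spatial linear mixed models. Randomization justifies the classical analysis of variance whatever the field looks like. Whether it also justifies the spatial analysis has been debated for more than forty years, mostly by simulation. We answer this question for additive treatment effects, without assuming that the spatial model describes the field. The ratio of the true error variance to the reported one is asymptotically a simple statistic of the fitted precision matrix. If the model has a nugget, restricted maximum likelihood forces this statistic to be at most one, and exactly one when the nugget estimate is off its boundary. Such models are also asymptotically never less precise than the analysis of variance. These conclusions hold in complete block trials with many treatments and as few as two replicates. They also hold with few treatments and many replicates, where we obtain the limiting distribution. Without a nugget, validity can fail, and the same statistic supplies the correction.

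## 1 Introduction

For a century, the standard errors of comparative experiments have rested on randomization. If treatments are allocated at random and act additively, the analysis of variance (ANOVA) estimates its own error correctly, whatever the pattern of fertility in the field. For almost as long, statisticians have tried to exploit that pattern by adjusting each plot for its neighbors (Papadakis, 1937; Bartlett, 1938, 1978). Today this is done with a spatial linear mixed model fitted by restricted maximum likelihood (REML).

The spatial analysis appears to give up the classical guarantee. Its standard errors come from a covariance model that is surely wrong and is fitted to the same data. Are they nevertheless right, on average over the randomization? Can the adjustment make the estimates worse? These questions have been examined numerically since at least Wilkinson et al. (1983), but we know of no general theorem that answers either one.

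Our approach comes from Khan and Berrett (2023). Studying spatial confounding, they separate the model that generates the data from the model used to analyze them. They hold the omitted spatial variable fixed and write its effect on a regression coefficient as a ratio of inner products induced by the *fitted* precision matrix. We take the omitted variable to be the field itself and let the covariate be randomized. The size of their ratio then turns out to be controlled by one of the likelihood equations.

Our contributions are to

1. identify a statistic $\hat\kappa^2$ that asymptotically equals the ratio of true to reported variance, for essentially arbitrary fields;
2. prove that REML with a nugget is asymptotically valid or conservative, and no less precise than ANOVA; and
3. show that the nugget cannot simply be dropped.

Section 2 gives the set-up and reviews earlier work. Section 3 distinguishes two meanings of validity, and Section 4 proves a theorem for each. Section 5 contains examples, and Section 6 discusses scope. The proofs are in the appendices.

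## 2 Background

### 2.1 Analytical Set-Up

There are $t\ge2$ treatments, each applied to $r$ of the $n=rt$ plots. In the *completely randomized design* (CRD), all such allocations are equally likely. In the *randomized complete block design* (RCBD), the plots form $r$ blocks of size $t$, and treatments are permuted uniformly and independently within blocks. Let $U$ be the $n\times t$ incidence matrix of the treatments. Let $W$ be the intercept (CRD) or the matrix of block indicators (RCBD).

$$\textbf{Generating Model:}\qquad y=U\tau+z. \tag{1}$$

The vector $z$ contains the yields that the plots would give under a uniform treatment. It is unknown and does not depend on the allocation. This is the classical additive model (Kempthorne, 1952). We compare two ways of analyzing it.

$$\textbf{Non-Spatial Analysis Model:}\qquad y\sim N(W\gamma+U\tau,\ \sigma^2I), \tag{2}$$

$$\textbf{Spatial Analysis Model:}\qquad y\sim N(W\gamma+U\tau,\ \sigma^2S),\quad S\in\mathcal S. \tag{3}$$

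Here $\mathcal S$ is a compact set of positive definite matrices. Neither (2) nor (3) is assumed true.

For an orthogonal projection $\Pi=CC^T$ with $C^TC=I$, define
$$P(\Sigma,\Pi)=C(C^T\Sigma C)^{-1}C^T. \tag{4}$$
From now on $\Pi$ projects onto the orthogonal complement of the columns of $W$ and $U$. Its rank is $f$, and $s^2=\|\Pi y\|^2/f$ is the ANOVA residual mean square. REML (Patterson and Thompson, 1971) maximizes
$$\ell(\Sigma)=-\log\det(C^T\Sigma C)-y^TP(\Sigma,\Pi)y \tag{5}$$
over the cone $\mathcal C=\{\sigma^2S:\sigma>0,\ S\in\mathcal S\}$.

Let $\hat\Sigma=\hat\sigma^2\hat S$ be a global maximizer, selected by a measurable rule that ignores treatment labels. Treatment contrasts are estimated by generalized least squares (GLS). Their *reported* variances are those obtained by treating $\hat\Sigma$ as the truth. Since $\Pi y=\Pi z$, the fit does not depend on $\tau$, but it does depend on the allocation.

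**Definition 1.** Model (3) *has a nugget* if $I\in\mathcal S$ and $\Sigma+uI\in\mathcal C$ for all $\Sigma\in\mathcal C$ and $u>0$. The fitted nugget is *interior* if $\hat\Sigma-uI\in\mathcal C$ for all small $u>0$.

### 2.2 Spatial Models for Field Trials

Neighbor adjustments were recast as covariance models by Besag and Kempton (1986) and Williams (1986), and were fitted by REML in Gleeson and Cullis (1987). Zimmerman and Harville (1991) used general random fields. The separable autoregressive model of Gilmour et al. (1997), written AR1×AR1, is now standard and is used both with and without a nugget.

### 2.3 Randomization Validity

The validity of these analyses has mostly been judged by simulation, often by placing dummy treatments on uniformity data (Wilkinson et al., 1983; Besag and Kempton, 1986; Baird and Mead, 1991; Brownie and Gumpertz, 1997; Azaïs et al., 1998). The closest theory we know is narrower. Zimmerman and Harville (1989) established unbiasedness of the point estimates. Monod et al. (1996) constructed special randomizations that validate the first-difference analysis, which has no estimated correlation parameter. Rosenbaum (2002) obtained exact tests by re-randomizing after covariance adjustment, which justifies a different procedure from the one in routine use.

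Parallel questions have been answered for regression adjustment (Freedman, 2008; Lin, 2013; Wang et al., 2019; Lei and Ding, 2021) and for mixed models with independent clusters (Wang et al., 2021). Those papers allow non-additive effects, which we do not. However, they have a fixed number of arms and no fitted spatial covariance.

Recent theory for misspecified spatial regression is concerned mainly with consistency (Gilbert et al., 2025; Datta and Stein, 2025; Engh, 2026). Gilbert et al. observe that GLS intervals can cover poorly under confounding.

Finally, our central identity has a relative in genetics. There, mixed-model association statistics are known to average about one over the markers used to build the kinship matrix (Yang et al., 2014).

## 3 Types of Validity

### 3.1 Many Treatments

Variety trials often have hundreds of treatments and two to four replicates. An individual comparison is then not asymptotically normal, even for ANOVA, so validity is a statement about second moments.

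Let $\Delta_{AB}$ be the error in the estimate of $\tau_A-\tau_B$, and let $V_{AB}$ be its reported variance. Averaging over all pairs $A\ne B$ gives the *empirical* and *predicted* variances used in the simulation literature:
$$\mathrm{EMP}=\operatorname{avg}\Delta_{AB}^2,\qquad \mathrm{PRE}=\operatorname{avg}V_{AB}.$$
An analysis is valid in this sense if the two agree.

### 3.2 Many Replicates

When $t$ is fixed and $r$ is large, we can ask that tests and confidence intervals have their nominal levels. Let $f_0=n-\operatorname{rank}W$. Let $H$ be a $t\times(t-1)$ matrix whose columns are orthonormal and sum to zero. We code the treatments by $X=(f_0/r)^{1/2}UH$, so the coefficient vector $\beta$ of $X$ is a full set of contrasts. Its reported covariance is $\hat V$ under (3) and $\hat V_0=(s^2/f_0)I$ under (2).

## 4 Two Views of the Reported Standard Error

### 4.1 The Error and the Fitted Precision

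We begin with the standard partitioned form of GLS.

**Lemma 1.** *Split the mean space into a reduced space, with residual projection $\Pi^0$, and further columns $X$ with coefficient $\beta$. Put $P^0=P(\Sigma,\Pi^0)$ and $G=X^TP^0X$. Under (1), GLS with covariance $\Sigma$ reports the covariance $G^{-1}$, and*
$$\hat\beta-\beta=G^{-1}X^TP^0z,\qquad P(\Sigma,\Pi)=P^0-P^0XG^{-1}X^TP^0. \tag{6}$$
*The fitted values are $y-\Sigma P(\Sigma,\Pi)y$.*

For an intercept and one covariate $x$, the error in (6) is $x^TP^0z/x^TP^0x$. This is the expression in Lemma 2 of Khan and Berrett (2023).

To see what it suggests, suppose $x$ is random with identity covariance and $\Sigma$ is fixed. The error should have variance near $\|P^0z\|^2/(\operatorname{tr}P^0)^2$, while the reported variance should be near $1/\operatorname{tr}P^0$. This motivates the statistic
$$\hat\kappa^2=\frac{\|\hat Py\|^2}{\operatorname{tr}\hat P},\qquad \hat P=P(\hat\Sigma,\Pi). \tag{7}$$
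If $s=0$, we set $\hat\sigma=0$ and $\hat\kappa=1$ and take any $\hat S$. This event has vanishing probability in both theorems below.

**Lemma 2.** *Suppose the model has a nugget and $s>0$. For every data set:*

1. *$\hat\kappa\le1$, with equality if the fitted nugget is interior;*
2. *$f/\operatorname{tr}\hat P\le s^2$.*

*Proof.* See Appendix B.1.

The first part will give validity and the second will give precision. Two obstacles remain. The fitted covariance depends on the allocation. Also, with few replicates, treatments use up a fixed fraction of the degrees of freedom, and the heuristic above does not apply.

### 4.2 Validity: Many Treatments

For plots located at $s_1,\dots,s_n\in\mathbb Z^d$, let $T(\phi)$ be the stationary covariance matrix with entries
$$T(\phi)_{ij}=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\phi(\omega)\cos\{\omega^T(s_i-s_j)\}\,d\omega .$$
We assume the following, for a constant $\Lambda$.

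- **(A1)** The fraction of plots with a lattice neighbor outside the field tends to zero. The blocks may have any shape.
- **(A2)** $\mathcal S=\{T(\phi):\phi\in\mathcal F\}$. Here $\mathcal F$ is a fixed set of even, continuous, periodic functions with $1\le\phi\le\Lambda$, compact in the supremum norm.
- **(A3)** After block means are removed and $z$ is scaled so that $\|z\|^2=n$, we have $\sum_i z_i^4\le\Lambda n$.

The field is deterministic. It may contain trends, discontinuities and periodic patterns.

**Theorem 1.** *Consider the RCBD with $r\ge2$ fixed and $t\to\infty$, and assume (A1)–(A3).*

1. *$\mathrm{EMP}/\mathrm{PRE}-\hat\kappa^2\to0$ in probability. On the scale of (A3), $\mathbb E\Delta_{AB}^2-\mathbb E(\hat\kappa^2V_{AB})\to0$ for every pair of treatments.*
2. *Suppose the model has a nugget, and let $\mathrm{EMP}_0$ be the empirical variance of ANOVA. Then*
$$\mathrm{EMP}\le\{1+o_p(1)\}\,\mathrm{PRE},\qquad \mathrm{PRE}\le\{1+o_p(1)\}\,\mathrm{EMP}_0 .$$
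*The first relation is an asymptotic equality on the event that the fitted nugget is interior.*

*Proof.* See Appendix B.2.

The proof merges two treatments and re-randomizes them within each block. In the geometry of the precision matrix, the resulting $r$ within-block differences are nearly orthogonal and of equal length. The classical argument for a paired experiment then applies to them. The covariance parameters need not be identifiable, and their estimates need not converge.

### 4.3 Validity: Many Replicates

Here the layout may be arbitrary, and the model may be nonstationary or have long range. Fix $k\ge1$ and a sequence $2\le\Lambda=n^{o(1)}$.

- **(B1)** Every $S\in\mathcal S$ satisfies $S\succeq I$, and at least three quarters of its eigenvalues are at most $\Lambda$.
- **(B2)** For each $\delta\in(0,1)$, there is a subset of $\mathcal S$ of size at most $(\Lambda/\delta)^k$ such that every $S\in\mathcal S$ satisfies $(1+\delta)^{-1}S'\preceq S\preceq(1+\delta)S'$ for some $S'$ in the subset.
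- **(B3)** $z=\mu+\varepsilon g$. Here $\mu$ is any vector with $\|\mu\|^2\le n$, $1/\Lambda\le\varepsilon\le1$, and $g\sim N(0,I)$ is independent of the allocation.
- **(B4)** $\|\hat Py\|_\infty/\|\hat Py\|\to0$ in probability.

The term $\varepsilon g$ is a technical error in the sense of Neyman (1935), and it may vanish in the limit. Its main role is to break near ties between different maxima of the likelihood. Condition (B4) can be checked from the fit. For ANOVA it is the usual requirement that no single residual dominate.

**Theorem 2.** *Consider the CRD or the RCBD with $t$ fixed and $r\to\infty$, and assume (B1)–(B4).*

1. *$\hat\kappa^{-1}\hat V^{-1/2}(\hat\beta-\beta)$ converges in distribution to $N(0,I_{t-1})$.*
2. *Suppose the model has a nugget. Then the usual Wald tests and confidence regions are asymptotically valid or conservative. They are asymptotically exact if the fitted nugget is interior with probability tending to one. Moreover, $\hat V\preceq\{1+o_p(1)\}\hat V_0$.*

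*Proof.* See Appendix B.3.

## 5 Illustrations

### 5.1 Models with a Nugget

Condition (A2) holds, after a constant rescaling, for AR1×AR1 plus a nugget when the correlations are bounded away from $\pm1$. It also holds for nonparametric families, such as all even densities between $1$ and $\Lambda$ with a given Lipschitz bound. Theorem 2 allows a wider range of parametric models.

**Remark 1.** *Fix $m$ and $a$. Let $S=I+\sum_{j\le m}\lambda_jK_j$ with $0\le\lambda_j\le\lambda_{\max}=n^{o(1)}$. Suppose each $K_j$ is one of the following:*

- *a fixed positive semidefinite matrix of trace at most $n$, as for random rows, columns or spline terms;*
- *the pseudo-inverse of the path Laplacian, as in the first-difference model;*
- *a Matérn correlation matrix at arbitrary sites, with unknown range in $[n^{-a},n^a]$ and unknown smoothness in a compact subset of $(0,\infty)$;*
- *an AR1×AR1 matrix with unknown correlations of size at most $1-1/n$.*

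*Then the model has a nugget and satisfies (B1) and (B2).*

*Proof.* See Appendix B.4.

### 5.2 A Model without a Nugget

Estimating a correlation parameter is not enough to secure validity.

**Remark 2.** *Consider a CRD with fixed $t$ on a line of plots, with $z_i=\sqrt{1.6}\,\sin(2\pi i/n)+\sqrt{0.2}\,g_i$. Fit an AR(1) model with unknown $|\rho|\le0.9$ and no nugget. Then $\hat\kappa^2\to0.7952/0.5904\approx1.35$ in probability. A nominal 5% test of a contrast has limiting size about 9%.*

*Proof.* See Appendix B.5.

## 6 Discussion

Under the stated conditions, randomization justifies the spatial analysis whether or not the spatial model is correct. The likelihood equation for the nugget makes the reported variance match the randomization variance. Comparing the fitted likelihood with that of independent errors shows that no precision is lost. We draw two practical conclusions.

1. A spatial analysis of a randomized trial should include an estimated nugget.
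2. If it does not, its standard errors should be multiplied by $\hat\kappa$. The first part of each theorem justifies this correction.

Several cases remain open. All our results are asymptotic and assume additive effects. We have not treated incomplete blocks or restricted randomization. With few replicates, Theorem 1 does not cover the overall $F$ test, irregular layouts, or models with unbounded spectra, such as intrinsic models and random row effects. Finally, the results depend on randomization and offer no protection against confounding in observational data.

## Appendix A: Notation and Facts about Randomization

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and "whp" means with probability tending to one. The letter $c$ denotes constants that do not depend on $n$ and may change from line to line.

**Fact 1.** Let $F$ be a function of independent uniform permutations of blocks of size $b$. Let $\partial_{ij}F$ be its change when plots $i$ and $j$ exchange treatments. Then
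$$\operatorname{Var}F\le\frac1{2b}\sum\mathbb E(\partial_{ij}F)^2,$$
where the sum is over pairs $i<j$ in a common block.

For one block, this restates the spectral gap $2/b$ of the random transposition walk (Diaconis and Shahshahani, 1981). The Efron–Stein inequality extends it to several blocks. The CRD is the case $b=n$.

Now fix $t$, and let $\Pi^0$ project orthogonally to $W$. Its rank is $f_0\ge n/2$. The coding of Section 3.2 gives $X^TX=f_0I$ and $\Pi^0X=X$. If $x=X\alpha$ with $\|\alpha\|=1$, then $|x_i|\le\sqrt t$, and exchangeability within blocks gives $\mathbb Exx^T=\Pi^0$.

**Fact 2.** For such an $x$, under either design:

1. $\Pr(|v^Tx|>u\|v\|)\le2e^{-u^2/(2t)}$ for all $v$ and $u>0$;
2. $\operatorname{Var}(x^TPx)\le cn$ for symmetric $P$ with $\|P\|\le1$;
3. $\sup_u|\Pr(v^Tx\le u)-\Phi(u)|\le c\|v\|_\infty$ for unit vectors $v=\Pi^0v$.

*Proof.* For the RCBD, the first part is Hoeffding's inequality, since the block sums are independent and centered, and $x$ has norm at most $\sqrt t$ on each block. The CRD is a mixture of RCBDs over partitions of the plots, so the bound carries over.

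The second part follows from Fact 1, because
$$|\partial_{ij}(x^TPx)|\le c\{1+|(Px)_i|+|(Px)_j|\}.$$

For the RCBD, the third part is the Berry–Esseen theorem. For the CRD, we use Bolthausen (1984): if $(a_{ij})$ has zero row and column sums and $\sum_ia_{i\pi(i)}$ has unit variance, its Kolmogorov distance from $N(0,1)$ is at most $cn^{-1}\sum|a_{ij}|^3$. Take $a_{ij}=v_ix_j$ for one fixed arrangement $x$. ∎

## Appendix B: Proofs and Derivations

### B.1 Proof of Lemma 2

The derivative of $\ell(\hat\Sigma+uI)$ at $u=0$ is $\|\hat Py\|^2-\operatorname{tr}\hat P$. It is nonpositive because positive $u$ is feasible. It is zero if negative $u$ is also feasible. This proves the first part.

Maximizing over scale gives $y^T\hat Py=f$. The inequality $\ell(\hat\Sigma)\ge\ell(s^2I)$ therefore reads $\det(C^T\hat\Sigma C)^{1/f}\le s^2$. The left side is the geometric mean of the eigenvalues of $C^T\hat\Sigma C$. Their harmonic mean is $f/\operatorname{tr}\hat P$, which is no larger. ∎

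### B.2 Proof of Theorem 1

Let $M_T$, $M_W$ and $M_1$ average over treatments, over blocks and over the whole field, respectively. Then $\Pi=I-M_T-M_W+M_1$ and $f=(r-1)(t-1)$.

Fix $S$, and write $P=P(S,\Pi)$ and $\Pi_T=M_T-M_1$. By Lemma 1, GLS with covariance $S$ has
$$\mathrm{EMP}_S=\frac{2\|\Pi_T(z-SPz)\|^2}{r(t-1)},\qquad \mathrm{PRE}_S=\frac{2\operatorname{tr}\{\Pi_T(S-SPS)\}}{r(t-1)}. \tag{8}$$
We will show that, uniformly over $S\in\mathcal S\cup\{I\}$,
$$\mathrm{PRE}_S=\frac{2f}{r\operatorname{tr}P}+o_p(1),\qquad \mathrm{EMP}_S=\frac{2f\|Pz\|^2}{r(\operatorname{tr}P)^2}+o_p(1). \tag{9}$$

**Step 1: Reductions.** We have $I\preceq S\preceq\Lambda I$ and $\Pi/\Lambda\preceq P\preceq\Pi$. Also,
$$\|P(T(\phi),\Pi)-P(T(\phi'),\Pi)\|\le\|T(\phi)-T(\phi')\|\le\|\phi-\phi'\|_\infty .$$
Thus both sides of (9) are Lipschitz in $\phi$, and in $z/\sqrt n$ on bounded sets. The constants do not depend on $n$ or on the allocation.

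By compactness and Fejér's theorem, $\mathcal F$ has arbitrarily fine finite nets of trigonometric polynomials with values in $[1,\Lambda]$. By (A3), truncating $z$ at level $u$ moves $z/\sqrt n$ by at most $\sqrt\Lambda/u$. It therefore suffices to prove (9) for one such polynomial $\phi$ and for uniformly bounded $z$.

Now $S_{ij}=0$ when $\|s_i-s_j\|_\infty>L$, for some fixed $L$. The matrices $S,M_T,M_W,M_1$ all have bounded absolute row and column sums.

Given $\delta>0$, choose a polynomial $p$ with $p(0)=0$ and $|p(\lambda)-1/\lambda|\le\delta$ on $[1,\Lambda]$. For every orthogonal projection $\Pi'$,
$$\|P(S,\Pi')-p(\Pi'S\Pi')\|\le\delta. \tag{10}$$

**Step 2: Merging two treatments.** Fix $A\ne B$, and treat their $2r$ plots as a single class. Every other treatment remains a class of its own. Let $M^0$ average over classes. Each class is spread equally over the blocks, so the merged model has residual projection
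$$\Pi^0=I-M^0-(M_W-M_1).$$
Write $P^0=P(S,\Pi^0)$.

In block $l$, let $i<j$ be the two plots of the merged class. Let column $l$ of the $n\times r$ matrix $D$ have $+1$ in position $i$, $-1$ in position $j$, and zeros elsewhere. Put
$$G=D^TP^0D,\qquad h=D^TP^0z.$$
Since $\Pi^0D=D$ and $D^TD=2I$, we have $(2/\Lambda)I\preceq G\preceq2I$.

We claim that $G\to\theta I$ in probability for a constant $\theta$. The argument is the local tree approximation used for sparse random graphs, as in McKay (1981).

Let $m$ be the degree of $p$. The entries of $M_W-M_1$ are $O(1/t)$. By the bounds on row and column sums, $p(\Pi^0S\Pi^0)$ differs entrywise by $O(1/t)$ from
$$R=p\{(I-M^0)S(I-M^0)\}.$$
An entry of $R$ is a weighted sum over paths. Each path alternates moves within a class with at most $m$ lattice steps of length at most $L$.

Explore the design as follows. The $2r$ merged plots form generation zero. Around each plot of the current generation, place the lattice cube of radius $mL$. For every non-central plot in these cubes, reveal its $r-1$ classmates. These form the next generation. Stop after placing the cubes of generation $m$. Call the design *regular* if all the cubes lie in the field and are pairwise disjoint.

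Only boundedly many plots are revealed. Until regularity first fails, each newly revealed plot is uniform among $t-O(1)$ plots of its block. By (A1), only $o(t)$ of these would give a cube that leaves the field or meets an earlier cube. Hence the design is regular whp.

In a regular design, every path starting in the merged class stays within the explored structure. That structure is always the same: $2r$ identical branches attached to the merged class. The weight of a step depends only on a lattice displacement or a class size. So the $2r\times2r$ submatrix of $R$ on the merged class is nonrandom, does not depend on $t$, and is invariant under all permutations of its indices. It follows that $D^TRD=\theta_pI$ for a constant $\theta_p$.

By (10), $\|G-\theta_pI\|\le3\delta$ whp. The constants $\theta_p$ therefore converge as $\delta\to0$, and the claim follows with $\theta\in[2/\Lambda,2]$.

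**Step 3: Re-randomizing the pair.** The indicator of $A$ minus that of $B$ equals $D\xi$, where $\xi\in\{-1,1\}^r$. Given the merged design, $\xi$ is uniform, while $G$ and $h$ are fixed. The coefficient of $D\xi$ is $(\tau_A-\tau_B)/2$. Lemma 1, applied with covariance $S$, gives
$$\begin{aligned}
\Delta_{AB}&=\frac{2\xi^Th}{\xi^TG\xi}, & V_{AB}&=\frac4{\xi^TG\xi},\\[2pt]
D^TPz&=h-\frac{G\xi\,\xi^Th}{\xi^TG\xi}, & D^TPD&=G-\frac{G\xi\xi^TG}{\xi^TG\xi}.
\end{aligned} \tag{11}$$

We next check that $\|h\|^2$ is uniformly integrable. By (10), each of $Pz$ and $z-SPz$ is the sum of a vector with entries bounded by a constant $c_\delta$ and a remainder of norm at most $c\delta\sqrt n$. Also,
$$h=D^TPz+G\xi\,\Delta_{AB}/2,$$
and $\Delta_{AB}$ is the difference between the means of $z-SPz$ over $A$ and over $B$. By symmetry among treatments, the remainders restricted to $A\cup B$ have expected squared norm $O(\delta^2)$. Thus $\|h\|$ is at most $c\,c_\delta$ plus a variable with second moment $O(\delta^2)$. Uniform integrability follows because $\delta$ is arbitrary.

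We may therefore replace $G$ by $\theta I$ when taking expectations in (11). Since $\mathbb E(\xi^Th)^2=\mathbb E\|h\|^2$, the following hold up to $o(1)$:
$$\begin{aligned}
\mathbb E\Delta_{AB}^2&=\frac{4\,\mathbb E\|h\|^2}{\theta^2r^2}, & \mathbb EV_{AB}&=\frac4{\theta r},\\[2pt]
\mathbb E\|D^TPz\|^2&=\frac{r-1}r\,\mathbb E\|h\|^2, & \mathbb E\operatorname{tr}(D^TPD)&=\theta(r-1).
\end{aligned}$$

If a vector $v$ sums to zero in every block, the average of $\|D^Tv\|^2$ over pairs $A\ne B$ is $2\|v\|^2/(t-1)$. Apply this to $Pz$ and to the columns of $P^{1/2}$. By symmetry among pairs,
$$\frac{\mathbb E\operatorname{tr}P}f\to\frac\theta2,\qquad \mathbb E\,\mathrm{PRE}_S\to\frac4{\theta r},\qquad \mathbb E\,\mathrm{EMP}_S=\frac{8\,\mathbb E\|Pz\|^2}{\theta^2rf}+o(1). \tag{12}$$

**Step 4: Concentration.** Consider the four quantities $\mathrm{EMP}_S$, $\mathrm{PRE}_S$, $\|Pz\|^2/f$ and $\operatorname{tr}P/f$. Replacing $P$ by $p(\Pi S\Pi)$ changes each by $O(\delta)$.

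After this replacement, each is $O(1/n)$ times $z^TNz$ or $\operatorname{tr}N$, where $N$ is a fixed polynomial in $S,M_T,M_W,M_1$. Exchanging the treatments of two plots alters at most $4r^2$ entries of $M_T$ and leaves the other matrices unchanged. Since $z$ and all row and column sums are bounded, each quantity changes by $O(1/n)$. Fact 1 then bounds its variance by $O(1/n)$.

Letting $\delta\to0$, each of the four original quantities differs from its mean by $o_p(1)$. Together with (12), this proves (9).

**Step 5: The fitted model.** Return to the field $z$ of (A3). Taking $S=I$ in (9) gives $\mathrm{EMP}_0=2s^2/r+o_p(1)$. Combined with (8) and the decomposition $n=fs^2+\|\Pi_Tz\|^2$, this shows $s^2\to1$ in probability.

The fitted scale $\hat\sigma^2=z^TP(\hat S,\Pi)z/f$ lies in $[s^2/\Lambda,s^2]$. Also $\hat\kappa^2\le\Lambda$, since $\|P(\hat S,\Pi)z\|^2\le f\hat\sigma^2$ and $\operatorname{tr}P(\hat S,\Pi)\ge f/\Lambda$.

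Because (9) is uniform, we may evaluate it at $\hat S$:
$$\mathrm{PRE}=\frac{2f}{r\operatorname{tr}\hat P}+o_p(1),\qquad \mathrm{EMP}=\hat\kappa^2\frac{2f}{r\operatorname{tr}\hat P}+o_p(1).$$
Here $f/\operatorname{tr}\hat P\ge\hat\sigma^2$ is bounded away from zero whp, so $\mathrm{EMP}/\mathrm{PRE}-\hat\kappa^2\to0$ in probability. By (8), EMP and PRE are bounded. Bounded convergence and symmetry of the treatment labels give the statement about expectations. The second part of the theorem now follows from Lemma 2. ∎

### B.3 Proof of Theorem 2

Let $\Pi^0=C_0C_0^T$ project orthogonally to $W$, and put $\eta=n^{-1/(5k+5)}$. Define
$$P^0_S=P(S,\Pi^0),\qquad G_S=X^TP^0_SX,\qquad a_S=z^TP^0_Sz,$$
$$u_S=\frac{P^0_Sz}{\|P^0_Sz\|},\qquad v_S=\frac{fP^0_Sz}{a_S}.$$

**Step 1: Uniform bounds.** By (B1), $0\preceq P^0_S\preceq I$. The eigenvectors of $S$ with eigenvalues at most $\Lambda$ span a space that meets the range of $\Pi^0$ in dimension at least $n/4$. Hence $\operatorname{tr}P^0_S\ge n/(4\Lambda)$.

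The map $S\mapsto P^0_S$ reverses the order $\preceq$. So (B2) supplies $\delta$-nets for the matrices $P^0_S$ in operator norm.

Whp, $\|z\|\le3\sqrt n$. For fixed $S$, we have $\mathbb EG_S=(\operatorname{tr}P^0_S)I$, and the entries of $G_S$ have variance $O(n)$ by Fact 2 and polarization. Likewise,
$$\mathbb E\|P^0_Sz\|^2\ge\varepsilon^2(\operatorname{tr}P^0_S)^2/n\ge n/(16\Lambda^4),$$
and this quantity has variance $O(n)$ by the Gaussian Poincaré inequality.

Apply Chebyshev's inequality with threshold $\eta n$ on an $\eta$-net. The total failure probability is $O(\Lambda^k\eta^{-k-2}/n)\to0$. Leaving the net changes each quantity by $O(\eta n)$. Thus whp, for all $S$,
$$\|G_S-(\operatorname{tr}P^0_S)I\|\le c\eta n,\qquad \frac n{32\Lambda^4}\le\|P^0_Sz\|^2\le a_S\le9n. \tag{13}$$

Next let $u_*$ be any measurable function of $z$ with $\|u_*\|\le1$. Condition on $z$, and apply the first part of Fact 2 with $u=\log n$ to the vectors $u_S-u_*$, for $S$ in a $(1/n)$-net. Leaving this net changes $u_S$ by at most $n^{-1+o(1)}$, and $\|X\|\le\sqrt n$. So whp, for all $S$,
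$$\|X^T(u_S-u_*)\|\le c(\log n)\|u_S-u_*\|+n^{-1/3}. \tag{14}$$
Taking $u_*=0$ and using (13), we obtain whp, for all $S$,
$$b_S:=z^TP^0_SXG_S^{-1}X^TP^0_Sz\le n^{o(1)}. \tag{15}$$

**Step 2: Removing the allocation from the likelihood.** The columns of $C$ and $X/\sqrt{f_0}$ together form an orthonormal basis for the range of $\Pi^0$. The Schur complement formula gives
$$\det(C^TSC)=\det(C_0^TSC_0)\det(G_S/f_0).$$
After the scale is profiled out, (6) shows that $\hat S$ minimizes
$$f\log(a_S-b_S)+\log\det(C_0^TSC_0)+\log\det(G_S/f_0).$$
By (13) and (15), whp this criterion is uniformly within $n^{o(1)}$ of
$$J(S;z)=f\log a_S+\log\det(C_0^TSC_0),$$
which does not involve the allocation. Hence whp
$$J(\hat S;z)\le\inf_SJ(S;z)+n^{1/10}. \tag{16}$$

**Step 3: Breaking ties.** This step is a quantitative relative of the argument that a Gaussian process has a unique maximum (Kim and Pollard, 1990, Lemma 2.6).

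Partition $\mathcal S$ into at most $(\Lambda/\eta)^k$ cells, with representatives $S_j\in\mathcal S$ such that $\|P^0_S-P^0_{S_j}\|\le\eta$ throughout cell $j$. Let $F_j(z)$ be the infimum of $J(S;z)$ over cell $j$.

For large $n$ we have $\eta\le\varepsilon$. We may then write $z=z'+\eta g'$, where $g'\sim N(0,I)$ is independent of $z'$. Whp, $z$ lies in the ball $\mathcal B$ of radius $2\eta\sqrt n$ about $z'$. By (13), whp $z'$ satisfies
$$\|z'\|\le4\sqrt n,\qquad \inf_Sz'^TP^0_Sz'\ge n/(64\Lambda^4).$$
Condition on such a $z'$.

Put $w_j=v_{S_j}(z')$ and $\zeta=(\eta n)^{1/2}$. For $z\in\mathcal B$ and $S$ in cell $j$, the vector $P^0_Sz$ differs from $P^0_{S_j}z'$ by $O(\eta\sqrt n)$. The corresponding quadratic forms differ by $O(\eta n)$. Therefore
$$\|v_S(z)-w_j\|\le\eta\,n^{1/2+o(1)}\le\zeta. \tag{17}$$
Since $\nabla_zJ(S;z)=2v_S(z)$, the function $J(S;z)-2w_j^Tz$ is $2\zeta$-Lipschitz on $\mathcal B$. Taking the infimum over the cell, so is $F_j(z)-2w_j^Tz$.

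Suppose $\|w_j-w_l\|\ge3\zeta$. In the direction of $w_j-w_l$, the function $F_j-F_l$ increases on $\mathcal B$ at rate at least $6\zeta-4\zeta=2\zeta$. On each line in that direction, the set
$$\{z\in\mathcal B:|F_j(z)-F_l(z)|\le n^{1/10}\}$$
therefore has diameter at most $n^{1/10}/\zeta$. Along each such line, the conditional density of $z$ is at most $1/\eta$. The set thus has probability at most $n^{-2/5}\eta^{-3/2}$. Summing over pairs of cells gives at most
$$\Lambda^{2k}\eta^{-2k-3/2}n^{-2/5}\to0.$$

Let $j(z)$ be the first index minimizing $F_j(z)$, and put $u_*=u_{S_{j(z)}}$. This is a function of $z$ alone. Let $l$ be the cell containing $\hat S$. By (16), whp $|F_l-F_{j(z)}|\le n^{1/10}$, and hence $\|w_l-w_{j(z)}\|<3\zeta$. Then (17) gives
$$\|v_{\hat S}-v_{S_{j(z)}}\|\le5\zeta.$$
By (13), $\|v_S\|\ge n^{1/2-o(1)}$ for all $S$. Normalizing, we conclude that whp
$$\|u_{\hat S}-u_*\|\le\eta^{1/2}n^{o(1)}. \tag{18}$$

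**Step 4: Conclusion.** By (14) and (18), $X^Tu_{\hat S}=X^Tu_*+o_p(1)$.

By (6) and (15),
$$\|\hat\sigma^2\hat Py-P^0_{\hat S}z\|^2\le b_{\hat S}\le n^{o(1)},\qquad 0\le\operatorname{tr}P^0_{\hat S}-\hat\sigma^2\operatorname{tr}\hat P\le t-1. \tag{19}$$
The first bound, together with (13) and (18), shows that $\hat Py/\|\hat Py\|$ is within $o_p(1)$ of $u_*$ in Euclidean norm. Condition (B4) then gives $\|u_*\|_\infty\to0$ in probability. The third part of Fact 2, applied conditionally on $z$, and the Cramér–Wold device show that $X^Tu_*$ converges in distribution to $N(0,I)$.

By (13) and (19),
$$G_{\hat S}=(\operatorname{tr}P^0_{\hat S})\{I+o_p(1)\},\qquad \hat\kappa^2=\{1+o_p(1)\}\frac{\|P^0_{\hat S}z\|^2}{\hat\sigma^2\operatorname{tr}P^0_{\hat S}}.$$
Since $\hat V=\hat\sigma^2G_{\hat S}^{-1}$, Lemma 1 yields
$$\hat V^{-1/2}(\hat\beta-\beta)=\hat\sigma^{-1}G_{\hat S}^{-1/2}X^TP^0_{\hat S}z=\hat\kappa\{I+o_p(1)\}X^Tu_{\hat S}.$$
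This proves the first part of the theorem.

With a nugget, the statements about levels follow from the first part of Lemma 2. Finally, $\hat V=\{I+o_p(1)\}/\operatorname{tr}\hat P$. The second part of Lemma 2 gives $1/\operatorname{tr}\hat P\le s^2/f$, and $f/f_0\to1$. Hence $\hat V\preceq\{1+o_p(1)\}\hat V_0$. ∎

### B.4 Derivation of Remark 1

The model has a nugget because $(S+uI)/(1+u)$ has the same form as $S$, with smaller $\lambda_j$.

Each $K_j$ has norm at most $n^2$, and at most $n/(4m)$ of its eigenvalues exceed a suitable constant. For matrices of trace at most $n$, this is Markov's inequality. For the first-difference matrix, the nonzero eigenvalues are
$$\{4\sin^2(\pi l/2n)\}^{-1}\le n^2/(4l^2),\qquad 1\le l<n.$$
Weyl's inequality now gives (B1).

For (B2), it suffices to treat each summand $I/m+\lambda K_j$ separately.

- Increasing $\lambda$ to $\lambda'$ multiplies the summand by at most $(1+m\lambda'n^2)/(1+m\lambda n^2)$ in the order $\preceq$. So $O(\delta^{-1}\log n)$ values of $\lambda$ suffice.
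- A pointwise bound on a ratio of spectral densities gives the same bound for the covariance matrices. The log spectral densities are uniformly Lipschitz in the log range and in $\operatorname{artanh}\rho$. These parameters vary over intervals of length $O(\log n)$.
- For the Matérn smoothness $\nu$, frequencies above $Q$ divided by the range contribute a matrix of norm $O(nQ^{-2\nu_{\min}})$. Taking $Q$ to be a large power of $n/\delta$ makes this negligible relative to $\delta I/(m\lambda_{\max})$. At the remaining frequencies, the log density is $O(\log Q)$-Lipschitz in $\nu$.

Each parameter therefore needs $O(\delta^{-1}\log(n/\delta))$ grid points, and the number of parameters is fixed. This proves (B2). ∎

### B.5 Derivation of Remark 2

With unit innovation variance, the AR(1) precision matrix $Q_\rho$ is tridiagonal. Its off-diagonal entries are $-\rho$, and its diagonal entries are $1+\rho^2$ except at the two ends. Its eigenvalues lie in $[0.01,3.61]$, and its determinant is $1-\rho^2$. Conditions (B1)–(B3) hold after a constant rescaling of $S$.

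The matrix $Q_\rho$ is a bounded linear combination of three fixed matrices. Applying any of them to $z$ gives a vector whose treatment means tend to zero in probability. Writing $P=P(Q_\rho^{-1},\Pi)$, we therefore have, uniformly in $\rho$,
$$\|Pz-Q_\rho z\|=o_p(\sqrt n),\qquad \operatorname{tr}P=n(1+\rho^2)+O(1).$$
The determinant term in (5) is $O(1)$ at unit innovation variance.

The sample autocovariances of $z$ at lags $0,1,2$ tend to $1,\ 0.8,\ 0.8$. Hence $z^TPz/n\to1+\rho^2-1.6\rho$ uniformly in $\rho$. It follows that $\hat\rho\to0.8$ and the fitted innovation variance tends to $0.36$. At $\rho=0.8$,
$$\frac{\|Q_\rho z\|^2}n\to0.8(1-\rho)^4+0.2\{(1+\rho^2)^2+2\rho^2\}=0.7952.$$
Thus $\hat\kappa^2\to0.7952/(0.36\times1.64)=0.7952/0.5904$.

Condition (B4) holds because $\|Q_\rho z\|_\infty=O_p(\sqrt{\log n})$ uniformly in $\rho$. By Theorem 2, the limiting size is approximately $2\{1-\Phi(1.96/1.161)\}\approx0.09$. ∎
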